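\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\|#1\|}

\title{The Sharp Threshold for Integer Feasibility of Random Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the polytope in $\R^n$ bounded by $m$ random hyperplanes tangent to a ball of radius $R$. For $m=2^{O(\sqrt n)}$, Chandrasekaran and Vempala found, up to a constant factor, the radius above which this polytope contains an integer point wherever the ball is centered. They asked whether the transition is sharp. We show that it is sharp whenever $|m-2n|/\sqrt n\to\infty$, and that it is not sharp when $m=2n+O(\sqrt n)$. For $m/n\to\infty$, with no upper bound on $m$, the threshold is
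\[
R^*=(1+o(1))\,\tfrac12\sqrt{n\left(1-(n/m)^{2/n}\right)},
\]
and a randomized polynomial-time algorithm finds an integer point for every center once $R\ge(1+o(1))R^*$. More precisely, the transition occurs at $m=(\log2+o(1))\,n/p$, where $p$ is the probability that one constraint cuts off a given vertex of a unit cube concentric with the ball.

The proof rests on two facts. A large family of nearly orthogonal solutions keeps an instance almost feasible under perturbations of the matrix, and an almost feasible integer point can be repaired by discrepancy rounding.
\end{abstract}

\section{Introduction}
Deciding whether a polytope contains an integer point is NP-hard, but a large inscribed ball is a simple certificate that it does. Radius $\sqrt n/2$ always suffices in $\R^n$. Chandrasekaran and Vempala \cite{CV} discovered that a much smaller ball suffices when the facet normals are random.

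They proved the following for $1000n\le m\le2^n$ constraints. With high probability, an integer point can be found efficiently for every position of the ball if its radius is at least
\[
960\left(\sqrt{\log\frac mn}+\sqrt{\frac{\log m\,\log(mn)\,\log(m/\log m)}{n}}\right).
\]
If the ball is centered at $(1/2,\dots,1/2)$ and has radius at most $\sqrt{\frac16\log(m/n)}$, there is no integer point. The two bounds differ by a factor of more than $2000$, and the factor is unbounded for large $m$. Their paper ends by asking whether a sharp threshold separates infeasibility for some center from feasibility for all centers. Sharp thresholds have since been proved in several related models (Section \ref{sec:related}), but for a center that is fixed before the constraints are drawn.

\medskip\noindent{\bf Model for random IPs.}
The rows $A_1,\dots,A_m$ of the matrix $A$ are independent uniform unit vectors in $\R^n$, and
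\[
P(n,m,x_0,R)=\{x\in\R^n: A_i(x-x_0)\le R\ \ \forall i\in[m]\}.
\]
Any spherically symmetric distribution of nonzero normals gives the same model. We study
\[
\rho(A)=\inf\{R>0: P(n,m,x_0,R)\cap\Z^n\ne\emptyset\text{ for every }x_0\in\R^n\}\le\sqrt n/2 .
\]
The center here may depend on $A$. For a uniform unit vector $a$, put
\[
p(R)=\Pr\left(a_1>2R/\sqrt n\right).
\]
This is the probability that one constraint excludes a given point at distance $\sqrt n/2$ from $x_0$. Logarithms are natural, and $\Phi$ is the standard normal distribution function.

\medskip\noindent{\bf Contributions.}
We determine for which $m$ the radius $\rho(A)$ has a sharp threshold, which answers the question of \cite{CV}. When $m/n\to\infty$ we locate the threshold, both as a radius and, more finely, as a number of constraints. In this range no center is asymptotically harder than $(1/2,\dots,1/2)$, and the threshold radius is attained to first order in polynomial time.

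\subsection{Results}
The main theorem covers every radius from a constant up to the trivial bound $\sqrt n/2$.

\begin{theorem}\label{thm:main}
Let $c_0=10^{-6}$. There is an absolute constant $C_0$ with the following property. Let $C_0\le R<\sqrt n/2$, $p=p(R)$ and $\eps=\max\{e^{-c_0R^2},n^{-c_0}\}$. Each statement below holds with probability at least $1-\exp(-n^{1/6})$ over $A$.
\begin{enumerate}
\item If $mp\le(\log2-\eps)n$, then $P(n,m,x_0,R)$ contains an integer point for all $x_0\in\R^n$ simultaneously.
\item If $mp\ge(\log2+\eps)n$, then $P(n,m,(1/2,\dots,1/2),R)$ contains no integer point.
\item If $m\ge2n$ and $mp\le n/R^{11}$, then a randomized algorithm finds an integer point of $P(n,m,x_0,R)$, for every input $x_0$, in expected time polynomial in $n$ and $m$.
\end{enumerate}
\end{theorem}

The second theorem treats all values of $m$, including $m=O(n)$.

\begin{theorem}\label{thm:sharp}
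Let $n\to\infty$, $m=m(n)$ and $\beta_n=(m-2n)/\sqrt n$. Let $R^*=R^*(n,m)$ be a median of $\rho(A)$. There is an absolute constant $c_1>0$ such that the following hold.
\begin{enumerate}
\item If $\beta_n\to\infty$, then $\rho(A)-R^*\to0$ in probability, and $R^*\ge c_1$ for large $n$. Moreover:
\begin{enumerate}
\item if $m/n\to\alpha\in(2,\infty)$, then $\rho(A)-R^*=O(n^{-1/4}\sqrt{\log n})$ in probability;
\item if $m/n\to\infty$, then $\rho(A)-R^*=o(1/R^*)$ in probability and
\[
R^*=(1+o(1))\,\tfrac12\sqrt{n\left(1-(n/m)^{2/n}\right)}.
\]
\end{enumerate}
\item If $\beta_n\to-\infty$, then $\rho(A)=0$ with probability tending to one.
\item If $\beta_n\to\beta\in\R$, then $\Pr(\rho(A)=0)\to\Phi(-\beta/\sqrt2)$ and $\Pr(\rho(A)\ge c_1)\to\Phi(\beta/\sqrt2)$. Hence there is no sharp threshold in this window.
\end{enumerate}
\end{theorem}

\noindent Remarks.
\begin{enumerate}
\item If $m/n\to\infty$ and $\log m=o(n)$, then $R^*\sim\sqrt{\frac12\log(m/n)}$. If $m=2^n$, then $R^*\sim\frac{\sqrt3}4\sqrt n$.
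\item When $m/n\to\infty$, the algorithm works from radius $R^*+O(\log R^*/R^*)$ on. Indeed, Lemma \ref{lem:cap} below gives $p((1+\eta)R)\le e^{-\eta R^2}p(R)$.
\item For $m=\alpha n$ with $\alpha$ fixed, $R^*$ is a threshold sequence. We do not prove that it converges as $n\to\infty$. We have not tried to optimize $c_0$ or the exponent $11$.
\end{enumerate}

\subsection{The Covering Connection}
The number $\rho(A)$ is the covering radius of $\Z^n$ with respect to $\{x:Ax\le\one\}$, where $\one$ is the all-ones vector. A covering radius can be tested on a grid whose spacing does not depend on the dimension. The argument is standard \cite{LSV,GMR}.

\begin{prop}\label{prop:grid}
Let $K\ge2$ be an integer and $r>0$. If $P(n,m,x,r)$ contains an integer point for every $x\in\{0,\frac1K,\dots,\frac{K-1}K\}^n$, then $\rho(A)\le r/(1-1/K)$.
\end{prop}
\begin{proof}
Take $x_0\in\R^n$ and $r'>\rho(A)$. There is $w\in\Z^n$ with $A(w-Kx_0)\le r'\one$. By periodicity there is $z\in\Z^n$ with $A(z-w/K)\le r\one$. Then $A(z-x_0)\le(r+r'/K)\one$. So $\rho(A)\le r+\rho(A)/K$.
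\end{proof}

A sharp result needs a large $K$. The union bound then needs a failure probability $e^{-Ln}$ for each center, with $L$ a \emph{large} number. This is much more than the second moment method provides, and obtaining it is the main task of the paper.

\section{Preliminaries}
\subsection{Related Work}\label{sec:related}
Fix $x_0=(1/2,\dots,1/2)$ and allow only $0/1$ points. The model then becomes, up to the normalization of the rows, the Ising perceptron with margin $\kappa=-2R$. Xu \cite{Xu} and Nakajima and Sun \cite{NS} proved that the perceptron has a sharp threshold sequence. At margin zero the threshold is known \cite{DS,Huang,Shmalo}, and a recent preprint gives the free energy at positive temperature \cite{OAI}.

The closest result to Theorem \ref{thm:main} is due to Li, Schramm and Zhou \cite{LSZ}. They show that the perceptron has critical density $m/n\sim\log2/\Phi(\kappa)$ when first $n\to\infty$ and then $\kappa\to-\infty$. Theorem \ref{thm:main} shows that the same constant governs all centers at once, and that it does so for margins growing with $n$ at any admissible rate. For their single center, they have an algorithm up to $mp=\Theta(n/R^2)$, which is a better exponent than ours; Jo and Lee \cite{JL} reach the same order online. An overlap gap obstructs stable algorithms slightly above this order \cite{LSZ}, so one does not expect part 3 to reach $mp=\Theta(n)$.

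The closest result to Theorem \ref{thm:sharp} is due to Altschuler \cite{Alt}. He bounds the fluctuations of the optimal margin over a fixed bounded set of candidates by $O(1/\sqrt{\log m})$. Altschuler, Ascoli and Perkins \cite{AAP} study random symmetric slabs centered at the origin, with $m=\Theta(n)$. For slabs that are wide enough, they find the threshold and the critical window for integer points with no zero coordinate. These works do not take the worst center.

Several of our techniques are borrowed. Reserving coordinates for a final correction goes back to \cite{DF,KR} and also appears in \cite{JL}. Boosting a weak second moment bound by concentration is an idea of Frieze \cite{Frieze}. Following the solution set as constraints are added one at a time is the method of \cite{Tal,PX}.

\subsection{Concentration Inequalities and Other Tools}
The letters $c,C$ denote positive absolute constants that may change from line to line, and $n$ is assumed large. We write $\norm\cdot$ for the Euclidean norm and $A_i^S$ for the restriction of $A_i$ to the coordinates in $S$. We realize $A_i=G_i/\norm{G_i}$, where $G$ has independent $N(0,1)$ entries. Except with probability $2me^{-cn}$,
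\begin{equation}\label{eq:norms}
\sqrt n/2\le\norm{G_i}\le2\sqrt n\qquad\forall i\in[m].
\end{equation}
Running times count arithmetic and linear programming as polynomial-time operations.

The first lemma is the usual consequence of the logarithmic Sobolev inequality on a product of spheres.

\begin{lemma}[{\cite[Chapter 5]{Led}}]\label{lem:iso}
Let $\mathcal A,\mathcal B$ be measurable sets of $m\times n$ matrices with unit rows, at Frobenius distance at least $d$ from each other. Then $\Pr(A\in\mathcal A)\Pr(A\in\mathcal B)\le e^{-nd^2/8}$.
\end{lemma}

\begin{lemma}[\cite{Kashin,GG}]\label{lem:kashin}
Let $H$ be an $m\times k$ standard Gaussian matrix with $m\ge2k$. With probability at least $1-2e^{-ck}$, every $\lambda\in\ker H^T$ satisfies $\norm\lambda\le C\sqrt{\log(m/k)/k}\,\norm\lambda_1$.
\end{lemma}

\begin{lemma}[\cite{LM}]\label{lem:LM}
Let $v_1,\dots,v_m\in\R^s$ with $m\ge s$, let $y\in[0,1]^s$, and let $\delta>0$ be small. In expected time polynomial in $m$ and $1/\delta$ one can find $y'\in[0,1]^s$ such that at least half of its coordinates are within $\delta$ of $\{0,1\}$ and
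$|v_i\cdot(y'-y)|\le4\sqrt{\log(16m/s)}\,\norm{v_i}$ for all $i$.
\end{lemma}

Define $\ell(R)$ by $p(R)=\frac12e^{-\ell(R)}$. A row $a$ \emph{cuts} a unit vector $u$ at radius $R$ if $a\cdot u>2R/\sqrt n$.

\begin{lemma}\label{lem:cap}
Let $1\le R<\sqrt n/2$.
\begin{enumerate}
\item[(a)] $\frac1{12R}\le p(R)\,(1-4R^2/n)^{-(n-1)/2}\le\frac1{4R}$. In particular $\ell(R)\ge R^2$, and $p(R)\ge ce^{-2R^2}/R$ if $R\le n^{1/4}$.
\item[(b)] The function $\ell$ is convex and $\ell(0)=0$. So $\ell(sR)\ge s\ell(R)$ for $s\ge1$, and the reverse holds for $0\le s\le1$.
\item[(c)] If $u\cdot u'=q$, a random row cuts both $u$ and $u'$ with probability at most $p(R)e^{-\ell(R)(1-q)/4}$.
\item[(d)] If $\eta\ge0$ and $R'=R-\eta(\sqrt n/2-R)\ge0$, then $p(R')\le(1+\eta)^np(R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is \cite[Lemma 2.1]{BGK}. The density of $a_1$ is proportional to $((1-t)(1+t))^{(n-3)/2}$. It is log-concave, hence so is its tail, which gives (b). The substitution $1-t\mapsto(1+\eta)(1-t)$ gives (d). A row that cuts $u$ and $u'$ also cuts $(u+u')/\norm{u+u'}$ at radius $sR$, where $s=\sqrt{2/(1+q)}\ge1+(1-q)/4$. So (c) follows from (b).
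\end{proof}

\section{Repairing nearly feasible points}
In this section $2n\le m\le\exp(n^{1/4})$. We show that an error which is small in $\ell_2$ can be cancelled, up to a small $\ell_\infty$ error, by an integer step. The step uses only the first $k$ coordinates, and it may leave the unit cube.

We begin with a version of the linear discrepancy bound of \cite{CV} for $k$ columns. The proof follows their method.

\begin{lemma}\label{lem:round}
Let $\sqrt n\le k\le n$. With probability at least $1-2\exp(-n^{1/4})$, the following holds. For every $y\in\R^n$ supported on $[k]$, one can find in expected polynomial time $w\in\Z^n$ with
\[
\norm{A(w-y)}_\infty\le C\sqrt{(k/n)\log(m/k)}.
\]
\end{lemma}
\begin{proof}
If $|S|=s$, then $\Pr(\norm{G_i^S}^2>r)\le2^{s/2}e^{-r/4}$. Take $r=8s\log(ek/s)+12\sqrt k$. A union bound over $i$ and nonempty $S\subseteq[k]$ costs at most $mke^{-3\sqrt k}\le e^{-\sqrt k}$. Together with (\ref{eq:norms}), this lets us assume
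\[
\norm{A_i^S}^2\le C\big(s\log(ek/s)+\sqrt k\big)/n\qquad\text{for all $i$ and $S$.}
\]
Subtract $\lfloor y\rfloor$ from $y$. Apply Lemma \ref{lem:LM} repeatedly, with $\delta=1/n$, to the coordinates that are not yet within $\delta$ of $\{0,1\}$. Since $\log(16m/s)\le C\log(m/k)\log(ek/s)$, a round with $s$ such coordinates changes each $A_iy$ by at most
\[
C\sqrt{\log(m/k)/n}\,\Big(\sqrt s\,\log(ek/s)+k^{1/4}\sqrt{\log(ek)}\Big).
\]
The number $s$ at least halves in each round, so the bracketed terms sum to at most $C\sqrt k$. Finally round each coordinate to the nearest integer, at a cost of at most $\sqrt k/n$.
\end{proof}

\begin{lemma}[Repair]\label{lem:repair}
Let $1/n\le\theta\le1$. With probability at least $1-\exp(-n^{1/5})$, the following holds. For every $b\in\R^m$ with $\norm b^2\le\theta n$, one can find in expected polynomial time $w\in\Z^n$ with
\[
\norm{Aw+b}_\infty\le\Delta(\theta):=C_1\,\theta^{1/4}\sqrt{\log\frac m{\theta n}},
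\]
where $C_1$ is an absolute constant.
\end{lemma}
\begin{proof}
Let $k=\lceil\sqrt\theta\,n\rceil$, and let $B$ consist of the first $k$ columns of $A$. By (\ref{eq:norms}), $B$ is a Gaussian matrix whose rows have been rescaled by factors within a ratio $4$ of each other. So the conclusion of Lemma \ref{lem:kashin} holds for $B$, with a larger constant. By linear programming duality,
\[
\min_{y\in\R^k}\norm{By+b}_\infty=\max\{\lambda\cdot b: B^T\lambda=0,\ \norm\lambda_1\le1\}\le C\norm b\sqrt{\log(m/k)/k}.
\]
Compute a minimizer and round it by Lemma \ref{lem:round}. The total error is at most $C\sqrt{\log(m/k)}\,(\norm b/\sqrt k+\sqrt{k/n})$, and both terms in the bracket are at most $2\theta^{1/4}$.
\end{proof}

Thus if $A(z-x_0)\le r\one+b$ with $z\in\Z^n$ and $\norm b^2\le\theta n$, then $z+w\in P(n,m,x_0,r+\Delta(\theta))$. The good event does not depend on $x_0$, $z$ or $r$.

\section{Radius for integer feasibility}\label{sec:feas}
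In this section the center $x$ is fixed, and we look for very small failure probabilities.

\medskip\noindent{\bf Our Strategy.}
We first find, around any center, a family of candidates that is as good as the $2^n$ cube vertices around $(1/2,\dots,1/2)$. For small $R$, a second moment bound shows that, with probability $2^{-n-2}$, the surviving candidates are spread over many nearly orthogonal directions. Almost every matrix is close to one with this property. A small perturbation cannot be large in all of these directions, so some candidate remains nearly feasible. For large $R$ the repair step is too coarse, and we follow the surviving candidates one constraint at a time instead.

\subsection{A rounding distribution for every center}
We round each coordinate to one of \emph{three} integers. The rule is known in signal processing as quantization with triangular dither \cite{LWV}, and its error has mean $0$ and variance $1/4$ for every input. We will also need that its entropy is never below $\log2$. For a nonzero vector $v$ or $v'$, write $u=v/\norm v$ and $u'=v'/\norm{v'}$.

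\begin{lemma}\label{lem:nu}
For every $x\in\R^n$ there is a distribution $\nu_x$ on $\Z^n-x$, which can be sampled in expected polynomial time, such that:
\begin{enumerate}
\item[(a)] $\sqrt n/3\le\norm v\le\sqrt n/2$ for all $v$ in the support;
\item[(b)] $\nu_x(w\cdot u\ge s)\le100n\,e^{-s^2n/18}$ for every unit vector $w$ and every $s\ge0$;
\item[(c)] $\nu_x(u\cdot u'\ge1-\delta)\le2^{-n}(50/\delta)^{\delta n}$ for every $v'$ in the support and $n^{-1/3}\le\delta\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $x_j=k_j+y_j$ with $k_j\in\Z$ and $|y_j|\le1/2$. Independently for each $j$, let $z_j=k_j\pm1$ with probability $\frac12(\frac12\pm y_j)^2$, and let $z_j=k_j$ with probability $\frac34-y_j^2$. Let $\mu$ be the law of $v=z-x$. Then $\E v_j=0$ and $\E v_j^2=1/4$.

\emph{Entropy.} Let $H(y)$ be the entropy of one coordinate; it is even in $y$. For $0<y<1/2$, put $d=2y$ and $y_\pm=\frac12\pm y$. Then
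\[
H'(y)=d\log(1+2y_+y_-)-2(y_+\log y_+-y_-\log y_-).
\]
The first term is at most $(d-d^3)/2$. Expanding in powers of $d$ gives
\[
y_+\log y_+-y_-\log y_-=\sum_{j\ge1}\frac{d-d^{2j+1}}{2j(2j+1)}\ge(1-\log2)(d-d^3).
\]
Hence $H'\le0$, and $H(y)\ge H(1/2)=\log2$.

\emph{Length.} Let $Y_j=v_j^2-\frac14$, $Y=\sum_jY_j$ and $e_j=\frac12-|y_j|$. The variable $Y_j$ equals $-e_j(1-e_j)$ with probability at least $1/2$. Its other values are $e_j(1+e_j)$ and, with probability $e_j^2/2$, a number in $[0,2]$. So $\E(Y_j)_-\ge e_j/4$ and $\E Y_j^2\le6e_j^2$. With $e_*=\max_je_j$, Jensen's inequality gives $\E Y_-\ge e_*/4$, while $\E Y^2\le6ne_*^2$. By Cauchy--Schwarz, $\Pr(Y\le0)\ge1/(96n)$. (If $e_*=0$, then $Y=0$.)

\emph{Conditioning.} Both $\norm v^2$ and $-\log\mu(v)$ are sums of $n$ independent nonnegative variables with second moments at most $2$. Such a sum falls $s$ below its mean with probability at most $e^{-s^2/(4n)}$, as one sees from $e^{-t}\le1-t+t^2/2$ for $t\ge0$. So the event
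\[
n/4-n^{2/3}\le\norm v^2\le n/4,\qquad\mu(v)\le2^{-n}e^{n^{2/3}}
\]
has probability at least $1/(100n)$. Let $\nu_x$ be $\mu$ conditioned on it. Rejection sampling is efficient, and (a) is clear. Hoeffding's inequality gives $\mu(w\cdot v\ge r)\le e^{-r^2/2}$, which implies (b).

For (c), suppose $u\cdot u'\ge1-\delta$. Then
\[
\norm{v-v'}^2=(\norm v-\norm{v'})^2+2\norm v\norm{v'}(1-u\cdot u')\le4n^{1/3}+\delta n/2\le\delta n.
\]
So $v$ differs from $v'$ in at most $\delta n$ coordinates. There are at most $(2e/\delta)^{\delta n}$ such $v$ in the support, each of mass at most $2^{-n}e^{2n^{2/3}}\le2^{-n}e^{2\delta n}$. Finally, $2e^3<50$.
\end{proof}

We say that $v$ \emph{survives} at radius $R$ if no row cuts $u$. By (a), a survivor gives an integer point $x+v$ of $P(n,m,x,R)$.

\subsection{Small radii}
\begin{lemma}\label{lem:small}
Let $C_0\le R\le n^{c_0}$, let $\eps$ be as in Theorem \ref{thm:main}, and suppose $mp(R)\le(\log2-\eps)n$. Put $R'=(1-\eps^4)R$ and fix $x\in\R^n$. With probability at least $1-e^{-n/(9\eps)}$ there are $z\in\Z^n$ and $b\in\R^m$ with
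\[
A(z-x)\le R'\one+b,\qquad\norm b^2\le\eps^{24}n.
\]
\end{lemma}
\begin{proof}
For large $C_0$, the number $\eps$ is small and $R\le1/\eps$. In this proof write $p=p(R')$ and $\ell=\ell(R')\ge R^2/2$. Lemma \ref{lem:cap}(a),(b) give $\ell(R)-\ell\le\eps^4\ell(2R)\le C\eps^2$ and $p\le\eps^2$. Hence
\begin{equation}\label{eq:mp}
mp/(1-p)^2\le(\log2-\eps/2)n.
\end{equation}

\emph{Step 1: a second moment bound.} Let $\tau=\eps^{50}$. Let $Z$ be the $\nu_x$-measure of the survivors at radius $R'$. Let $W$ be the $\nu_x\otimes\nu_x$-measure of the pairs of survivors whose overlap $q=u\cdot u'$ satisfies $|q|\ge\tau$. By (\ref{eq:mp}), $\zeta:=\E Z=(1-p)^m\ge2^{-n}$. We claim that
\begin{equation}\label{eq:W}
\E W\le\tau\zeta^2/8.
\end{equation}
By Lemma \ref{lem:cap}(c), a pair survives one row with probability at most $(1-p)^2+pe^{-\ell(1-q)/4}$. By (\ref{eq:mp}), it survives all rows with probability at most $\zeta^2F(q)$, where
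\[
F(q)=\exp\big(n(\log2-\eps/2)e^{-\ell(1-q)/4}\big).
\]
We integrate $F$ over three ranges of $q$. Put $\delta_j=2^j\eps^2$ for $0\le j\le J$, where $\delta_J\in[\frac1{200},\frac1{100}]$.
\begin{itemize}
\item Suppose $|q|\ge\tau$ and $1-q>\delta_J$. The choice of $c_0$ gives $e^{-\ell/800}\le\tau^2/36$, so $F(q)\le e^{\tau^2n/36}$. By Lemma \ref{lem:nu}(b), this range contributes at most $200n\,e^{-\tau^2n/36}$.
\item Suppose $\delta/2<1-q\le\delta$, where $\delta=\delta_j$ and $j\ge1$. By Lemma \ref{lem:nu}(c), the contribution is at most $\exp(n(\delta\log(50/\delta)-D))$, where
\[
D=\log2-(\log2-\eps/2)e^{-\ell\delta/8}\ge\max\big\{\eps/2,\ \min\{1/3,\ell\delta/24\}\big\}.
\]
We have $\delta\log(50/\delta)\le1/6$ and $\log(50/\delta)\le4+2c_0R^2\le\ell/48$. So $\delta\log(50/\delta)\le D/2$, and the contribution is at most $e^{-\eps n/4}$.
\item Suppose $1-q\le\eps^2$. The contribution is at most $\exp(n(\eps^2\log(50/\eps^2)-\eps/2))\le e^{-\eps n/4}$.
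\end{itemize}
Since $\eps\ge n^{-c_0}$, the total is less than $\tau/8$. This proves (\ref{eq:W}).

Let $\mathcal G$ be the set of matrices with $Z\ge\zeta/2$ and $W\le\tau Z^2$. If $Z\ge\zeta/2$ and $W>\tau Z^2$, then $Z\le2W/(\tau\zeta)$. As $Z\le1$, we always have
\[
Z\le\zeta/2+\one_{\mathcal G}+2W/(\tau\zeta).
\]
Taking expectations gives $\Pr(\mathcal G)\ge\zeta/4\ge2^{-n-2}$.

\emph{Step 2: perturbation.} Apply Lemma \ref{lem:iso} with $d^2=1/\eps$. Except with probability $2^{n+2}e^{-n/(8\eps)}\le e^{-n/(9\eps)}$, we can write $A=A'+E$ with $A'\in\mathcal G$ and $\norm E_F^2\le1/\eps$. Draw $v,v'$ independently from $\nu_x$ conditioned on surviving $A'$, and put $\Sigma=\E\,uu^T$. Since $A'\in\mathcal G$,
\[
\norm\Sigma_F^2=\E(u\cdot u')^2\le\tau^2+\tau\le2\tau.
\]
Therefore $\E\norm{Eu}^2=\operatorname{tr}(E\Sigma E^T)\le\sqrt{2\tau}/\eps=\sqrt2\,\eps^{24}$. Some survivor $v$ of $A'$ thus has $\norm{Ev}^2\le\eps^{24}n$. Take $z=x+v$ and $b=Ev$.
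\end{proof}

\subsection{Large radii}
\begin{lemma}\label{lem:large}
Let $n^{c_0}/2\le R<\sqrt n/2$, $p=p(R)$ and $\eps=n^{-c_0}$, and suppose $mp\le(\log2-\eps/2)n$. Fix $x\in\R^n$. With probability at least $1-e^{-n^2}$, the survivors at radius $R$ have $\nu_x$-measure at least $e^{-mp-1}$.
\end{lemma}
\begin{proof}
Write $\nu=\nu_x$ and set $\xi=n^{-8}$, $\lambda=n^3$ and $\sigma=2^{-n}e^{\eps n/4}$. Then $8\lambda^2\xi pm\le1$ and $\sigma\le\xi e^{-pm}$. For a subset $S$ of the support, let $S_i$ be the part of $S$ that survives the first $i$ rows.

Suppose $\nu(S)\ge\sigma$, and let $X$ be the fraction of the mass of $S$ cut by a fresh row. Take $\delta=\eps^{3/2}$. By Lemma \ref{lem:nu}(c), two independent samples from $\nu$ conditioned on $S$ have overlap at least $1-\delta$ with probability at most $2^{-n}(50/\delta)^{\delta n}/\sigma\le\xi$. Also $e^{-\ell(R)\delta/4}\le\xi$. So Lemma \ref{lem:cap}(c) gives
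\begin{equation}\label{eq:X}
\E X=p,\qquad\E X^2\le2\xi p.
\end{equation}

\emph{Upper bounds.} By (\ref{eq:X}), $\E(1-X)^\lambda\le\E e^{-\lambda X}\le\exp(-\lambda p+\lambda^2\xi p)$. Fix a nonempty $S$. The process
\[
\big(e^{pi}\nu(S_i)/\nu(S)\big)^\lambda e^{-\lambda^2\xi pi},
\]
stopped when $\nu(S_i)<\sigma$, is a nonnegative supermartingale starting at $1$. By the maximal inequality, except with probability $e^{1-\lambda}$,
\begin{equation}\label{eq:upper}
\nu(S_i)\le\max\{\sigma,\ e^{1-pi}\nu(S)\}\qquad\forall i\le m.
\end{equation}
Let $t=2R/\sqrt n$, and take a $(t/2)$-net of the unit sphere with at most $n^n$ points. For $w$ in the net, let $S^w=\{v:w\cdot u>t/2\}$. The set cut by any possible row lies in some $S^w$. By Lemma \ref{lem:nu}(b), $\nu(S^w)\le100n\,e^{-R^2/18}\le\xi$. So (\ref{eq:upper}) shows that, except with probability $n^ne^{1-\lambda}$,
\begin{equation}\label{eq:caps}
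\nu(S^w_i)\le\xi e^{1-pi}\quad\text{for all $w$ in the net}
\end{equation}
holds for every $i\le m$.

\emph{Lower bound.} Let $N_i$ be the mass surviving the first $i$ rows. Stop at the first $i$ for which (\ref{eq:caps}) fails or $N_i<e^{-1-pi}$. Before this time $N_i\ge\sigma$, and \emph{every} possible next row cuts a fraction $X\le e^2\xi\le1/(2\lambda)$ of the surviving mass. In this range $(1-X)^{-\lambda}\le1+\lambda X+4\lambda^2X^2$. So (\ref{eq:X}) gives $\E(1-X)^{-\lambda}\le\exp(\lambda p+8\lambda^2\xi p)$, and the stopped process
\[
(e^{pi}N_i)^{-\lambda}e^{-8\lambda^2\xi pi}
\]
is a supermartingale starting at $1$. If we stop at a time $i\le m$ with $N_i<e^{-1-pi}$, its value exceeds $e^{\lambda-1}$. This has probability at most $e^{1-\lambda}$. The total failure probability is at most $(n^n+1)e^{1-\lambda}\le e^{-n^2}$.
\end{proof}

\section{Radius for integer infeasibility}
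A one-sided constraint accepts even a very distant point with probability at least $1/2$. Before applying a union bound, we therefore confine the polytope to a ball.

\begin{lemma}\label{lem:bounded}
Let $m>2n$ and $\gamma=\min\{1,m/n-2\}$. With probability at least $1-Ce^{-c\gamma^2n}$, for all $x_0$ and all $R>0$, the polytope $P(n,m,x_0,R)$ lies within distance $32R\sqrt n/\gamma$ of $x_0$.
\end{lemma}
\begin{proof}
We may assume that $m\le3n$, by discarding rows, and that $\gamma^2n$ is large. Let $f(G)=\min_v\max_\lambda\lambda^TGv$, where $v$ ranges over unit vectors and $\lambda$ over nonnegative unit vectors. For standard Gaussian vectors $h\in\R^m$ and $g\in\R^n$, Gordon's inequality \cite{Gordon} gives
\[
\E f\ge\E\max_\lambda\lambda\cdot h-\E\norm g\ge\sqrt{m/2}-2-\sqrt n\ge\gamma\sqrt m/8-2.
\]
Since $f$ is $1$-Lipschitz, $f\ge\gamma\sqrt m/16$ except with probability $e^{-c\gamma^2n}$. In that case $\max_iG_iv\ge\gamma/16$ for every unit vector $v$. By (\ref{eq:norms}), $\max_iA_iv\ge\gamma/(32\sqrt n)$.
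\end{proof}

\begin{lemma}\label{lem:first}
Part 2 of Theorem \ref{thm:main} holds.
\end{lemma}
\begin{proof}
Let $x_0=(1/2,\dots,1/2)$ and $\ell=\ell(R)\ge R^2$. For $z\in\Z^n$ we have $\norm{z-x_0}^2=n/4+2k$, where $k=\sum_jz_j(z_j-1)/2$ is a sum of nonnegative integers. Each summand determines $z_j$ up to two choices, so at most $2^n\binom{n+k}k$ points have a given $k$. Put $y=k/n$. Since $m\ge3n$, Lemma \ref{lem:bounded} lets us restrict to $y\le512R^2$.

By Lemma \ref{lem:cap}(b), one row excludes $z$ with probability
\[
p\big(R/\sqrt{1+8y}\big)\ge p\,\exp\big(\ell(1-(1+8y)^{-1/2})\big)\ge p\,\big(1+\tfrac23\ell\min\{y,1\}\big).
\]
So the expected number of feasible points with a given $k$ is at most
\[
\binom{n+k}k\exp\big(-\eps n-\tfrac13\ell n\min\{y,1\}\big).
\]
For $0<y\le1$, the binomial coefficient is at most $(2e/y)^{yn}$, and $y(\log(2e/y)-\ell/3)\le2e^{-\ell/3}\le\eps/2$. For $1\le y\le512R^2$, it is at most $(e(1+y))^n\le e^{\ell n/3}$. Each of the $O(n^2)$ values of $k$ thus contributes at most $e^{-\eps n/2}$.
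\end{proof}

The next lemma shows that $\rho(A)$ avoids an interval $(0,c_1)$. This is the reason that sharpness fails near $m=2n$.

\begin{lemma}\label{lem:gap}
If $0\notin\operatorname{conv}\{A_i\}$, then $\rho(A)=0$. If $n<m\le3n$, the probability that $0\in\operatorname{conv}\{A_i\}$ and $\rho(A)<c_1$ is at most $e^{-cn}$, where $c_1>0$ is an absolute constant.
\end{lemma}
\begin{proof}
In the first case the open cone $\{v:Av<0\}$ is nonempty. It contains arbitrarily large balls, so each of its translates meets $\Z^n$.

For a set $I$ of $n+1$ rows, let $G_I$ be the corresponding submatrix. Put $J=\det(G_I^TG_I)^{1/2}$, and let $\lambda$ be a unit vector spanning $\ker G_I^T$. By rotation invariance, $\lambda$ is uniform up to sign and independent of $J$. Moreover, $J$ is distributed as a product of independent $\chi$ variables with $2,\dots,n+1$ degrees of freedom, so $\E J^{-1/2}\le C^n((n+1)!)^{-1/4}$. Writing $\lambda=g/\norm g$ with $g$ Gaussian, we get
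\[
\E\prod_i|\lambda_i|^{-1/2}=\frac{\E\prod_i|g_i|^{-1/2}}{\E\norm g^{-(n+1)/2}}\le C^n(n+1)^{(n+1)/4}.
\]
Thus $\E(J\prod_i|\lambda_i|)^{-1/2}\le C^n$. There are at most $8^n$ sets $I$. By Markov's inequality, except with probability $e^{-n}$, all of them satisfy $J\prod_i|\lambda_i|\ge c^n$.

Suppose $0\in\operatorname{conv}\{A_i\}$. By Carath\'eodory's theorem, almost surely some $I$ admits a choice $\lambda>0$. By (\ref{eq:norms}), $P(n,m,0,R)$ lies in the simplex $\{x:G_Ix\le r\one\}$ with $r=2R\sqrt n$. The map $x\mapsto r\one-G_Ix$ has Jacobian $J$ and sends this simplex onto $\{y\ge0:\lambda\cdot y=r\norm\lambda_1\}$. So the simplex has volume
\[
\frac{(r\norm\lambda_1)^n}{n!\,J\prod_i\lambda_i}\le(CR)^n.
\]
If $R>\rho(A)$, the integer translates of $-P(n,m,0,R)$ cover $\R^n$. The volume is then at least $1$, so $R\ge1/C$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:sharp}}
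\begin{proof}[Proof of Theorem \ref{thm:main}]
Part 2 is Lemma \ref{lem:first}.

\medskip\noindent{\bf Part 1 for $R\le n^{c_0}$.}
Adding rows only shrinks the polytope, so we may take $m$ as large as the hypothesis allows. Then $2n\le m\le ne^{CR^2}\le\exp(n^{1/4})$. Let $K=\lceil2\eps^{-4}\rceil$. The conclusion of Lemma \ref{lem:small} holds at all $K^n$ grid points, except with probability $K^ne^{-n/(9\eps)}\le e^{-n}$. Apply Lemma \ref{lem:repair} with $\theta=\eps^{24}$, for which $\Delta(\theta)\le C\eps^6R\le\eps^4R/3$. Every grid point is then feasible at radius $(1-\frac23\eps^4)R$. Proposition \ref{prop:grid} gives
\[
\rho(A)\le\frac{1-\frac23\eps^4}{1-\frac12\eps^4}\,R<R.
\]

\noindent{\bf Part 1 for $R>n^{c_0}$.}
Now $\eps=n^{-c_0}$. Put $h=1-2R/\sqrt n$ and $R'=R-h/(2n^{3/2})$. By Lemma \ref{lem:cap}(d) with $\eta=n^{-2}$, we have $p(R')\le(1+2/n)p$. So Lemma \ref{lem:large} applies at radius $R'$. Except with probability $(2n^3+1)^ne^{-n^2}\le e^{-n}$, its conclusion holds at all points of
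\[
\mathcal N=\{\tfrac12+jh/n^2: j\in\Z,\ |j|\le n^3\}^n.
\]
Let $x_0$ be any center; by periodicity, assume $x_0\in[0,1]^n$. If the nearest integer point is within distance $R$ of $x_0$, it is feasible. Otherwise, with $e_j=|x_0(j)-\frac12|$,
\[
\frac n4-\frac{hn}2\le R^2<\sum_j\Big(\frac12-e_j\Big)^2\le\frac n4-\frac12\sum_je_j.
\]
So every $e_j\le hn$, and some $x\in\mathcal N$ satisfies $\norm{x-x_0}\le h/(2n^{3/2})=R-R'$. Then $P(n,m,x_0,R)$ contains $P(n,m,x,R')$, which contains an integer point.

\medskip\noindent{\bf Part 3.}
Suppose first that $R>n^{1/9}$, so that $mp\le1$. The algorithm follows the preceding argument. It tries the nearest integer point. If that fails, it rounds $x_0$ to $x\in\mathcal N$ and samples $v$ from $\nu_x$ until $x+v$ is feasible. By Lemma \ref{lem:large}, each sample succeeds with probability at least $e^{-3}$.

For $R\le n^{1/9}$, set $\theta=R^{-9}\ge1/n$ and $r=R-1/R$, and run the following algorithm.
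\begin{center}
\fbox{\parbox{5.6in}{
{\bf Algorithm Round-and-Repair}
\begin{enumerate}
\item {\bf Round.} Obtain $z$ by rounding the coordinates of $x_0$ up or down independently, with $\E z=x_0$. Let $b=(A(z-x_0)-r\one)_+$.
\item {\bf Test.} If $\norm b^2>\theta n$, go back to Step 1.
\item {\bf Repair.} Compute $w$ from $b$ by Lemma \ref{lem:repair} and output $z+w$.
\end{enumerate}}}
\end{center}
Lemma \ref{lem:repair} applies because $\log m\le\log n+CR^2\le n^{1/4}$. For every $A$ and $x_0$, Hoeffding's inequality gives $\Pr(A_i(z-x_0)>s)\le e^{-2s^2}$. Integrating and using Lemma \ref{lem:cap}(a),
\[
\E\norm b^2\le\tfrac m2e^{-2r^2}\le CRmp\le Cn/R^{10}\le\theta n/2.
\]
So the test is passed with probability at least $1/2$. Finally $\Delta(\theta)\le CR^{-5/4}\le1/R$, so the output lies in $P(n,m,x_0,R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Wendel's theorem \cite{Wendel} states that
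\[
\Pr(0\notin\operatorname{conv}\{A_i\})=\Pr(\operatorname{Bin}(m-1,1/2)\le n-1).
\]
This tends to $\Phi(-\beta/\sqrt2)$ when $\beta_n\to\beta\in[-\infty,\infty]$. Together with Lemma \ref{lem:gap}, it proves parts 2 and 3. Applied to the first $\min\{m,3n\}$ rows, it also gives $R^*\ge c_1$ in part 1. For the rest of part 1 we may pass to subsequences, so there are two cases.

\medskip\noindent{\bf Case 1: $m\le Mn$ for a constant $M$.}
Let $\gamma=\min\{1,m/n-2\}$, so that $\gamma\sqrt n\to\infty$. By Lemma \ref{lem:round} with $k=n$, there is a constant $\bar R\ge1$, depending only on $M$, such that $\rho(A)<\bar R$ with probability $1-o(1)$. Fix $s\ge1$ and put
\[
\theta=\frac{(32\bar Rs)^2}{\gamma^2n}\to0.
\]
Let $\mathcal T$ be the set of matrices that satisfy $\rho<\bar R$ and the conclusions of Lemmas \ref{lem:repair} and \ref{lem:bounded}. Then $\Pr(\mathcal T)\to1$.

Suppose $A,A'\in\mathcal T$ and $\norm{A-A'}_F\le s/\sqrt n$. Given $x_0$ and $r\in(\rho(A'),\bar R)$, choose $z\in\Z^n$ with $A'(z-x_0)\le r\one$. Then $\norm{z-x_0}\le32\bar R\sqrt n/\gamma$, so $b=(A-A')(z-x_0)$ satisfies $\norm b^2\le\theta n$. Repairing $z$ gives an integer point that is feasible for $A$ at radius $r+\Delta(\theta)$. By symmetry,
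\[
|\rho(A)-\rho(A')|\le\Delta(\theta).
\]
Hence $\mathcal T\cap\{\rho\le R^*\}$ and $\mathcal T\cap\{\rho>R^*+\Delta(\theta)\}$ are at distance at least $s/\sqrt n$. The same is true of $\mathcal T\cap\{\rho\ge R^*\}$ and $\mathcal T\cap\{\rho<R^*-\Delta(\theta)\}$. Lemma \ref{lem:iso} gives
\[
\Pr\big(|\rho(A)-R^*|>\Delta(\theta)\big)\le4e^{-s^2/8}+o(1).
\]
Since $\Delta(\theta)\to0$ and $s$ is arbitrary, $\rho(A)-R^*\to0$ in probability. If $\gamma$ is bounded below, then $\Delta(\theta)=O(\sqrt s\,n^{-1/4}\sqrt{\log n})$, which proves (a).

\medskip\noindent{\bf Case 2: $m/n\to\infty$.}
Fix $\eta\in(0,1/2)$ and define $R_-<R_+$ by $mp(R_\pm)=(\log2\mp\eta)n$. Both radii tend to infinity, by Lemma \ref{lem:cap}(a). By Theorem \ref{thm:main}, $\rho(A)\in[R_-,R_+]$ with probability $1-o(1)$, so $R^*$ lies in this interval too. Lemma \ref{lem:cap}(a),(b) give
\[
(R_+/R_--1)\,R_-^2\le\ell(R_+)-\ell(R_-)\le C\eta.
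\]
Thus $R_+-R_-\le C\eta/R_-$. As $\eta$ is arbitrary, $\rho(A)-R^*=o(1/R^*)$ in probability. Finally $p(R^*)=\Theta(n/m)$, so $(R^*)^2\le\log(m/n)+O(1)$, and Lemma \ref{lem:cap}(a) gives
\[
-\frac{n-1}2\log\Big(1-\frac{4(R^*)^2}n\Big)=\log\frac mn-\log R^*+O(1)=(1+o(1))\log\frac mn.
\]
We have $1-e^{-(1+o(1))y}=(1+o(1))(1-e^{-y})$ uniformly in $y>0$, and the formula in (b) follows.
\end{proof}

\section{Open Questions}
Does $R^*(n,\alpha n)$ converge for each fixed $\alpha>2$? For large $\alpha$, Theorem \ref{thm:main} shows that every limit point $R$ satisfies $\alpha\,\Phi(-2R)=\log2+O(\alpha^{-c})$. It does not decide whether the worst center is strictly harder than $(1/2,\dots,1/2)$ when $\alpha$ is fixed.

The window $n^{-1/4}\sqrt{\log n}$ comes from the repair step, and we do not expect it to be optimal. Is the true order $n^{-1/2}$?

On the algorithmic side, can the condition $mp\le n/R^{11}$ be relaxed to $mp\le cn/R^2$ for all centers at once? This would match what is known for the perceptron \cite{LSZ,JL}.

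\begin{thebibliography}{99}\small
\bibitem{Alt} D. J. Altschuler. Zero-one laws for random feasibility problems. arXiv:2309.13133, 2023.
\bibitem{AAP} D. J. Altschuler, R. Ascoli and W. Perkins. Satisfiability and freezing in random integer programs. arXiv:2610.14085, 2026.
\bibitem{BGK} A. Brieden, P. Gritzmann, R. Kannan, V. Klee, L. Lov\'asz and M. Simonovits. Deterministic and randomized polynomial-time approximation of radii. \emph{Mathematika} 48, 2001.
\bibitem{CV} K. Chandrasekaran and S. Vempala. Integer feasibility of random polytopes. \emph{ITCS}, 2014. arXiv:1111.4649.
\bibitem{DS} J. Ding and N. Sun. Capacity lower bound for the Ising perceptron. arXiv:1809.07742, 2018.
\bibitem{DF} M. Dyer and A. Frieze. Probabilistic analysis of the multidimensional knapsack problem. \emph{Math. Oper. Res.} 14, 1989.
\bibitem{Frieze} A. Frieze. On the independence number of random graphs. \emph{Discrete Math.} 81, 1990.
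\bibitem{GG} A. Garnaev and E. Gluskin. The widths of a Euclidean ball. \emph{Dokl. Akad. Nauk SSSR} 277, 1984.
\bibitem{Gordon} Y. Gordon. Some inequalities for Gaussian processes and applications. \emph{Israel J. Math.} 50, 1985.
\bibitem{GMR} V. Guruswami, D. Micciancio and O. Regev. The complexity of the covering radius problem. \emph{Comput. Complexity} 14, 2005.
\bibitem{Huang} B. Huang. Capacity threshold for the Ising perceptron. arXiv:2404.18902, 2024.
\bibitem{JL} S. Jo and T. Lee. The exact online threshold for the asymmetric binary perceptron. arXiv:2609.02124, 2026.
\bibitem{Kashin} B. Kashin. Diameters of some finite-dimensional sets and classes of smooth functions. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 41, 1977.
\bibitem{KR} J. H. Kim and J. Roche. Covering cubes by random half cubes, with applications to binary neural networks. \emph{J. Comput. System Sci.} 56, 1998.
\bibitem{Led} M. Ledoux. \emph{The Concentration of Measure Phenomenon}. AMS, 2001.
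\bibitem{LSZ} S. Li, T. Schramm and K. Zhou. Discrepancy algorithms for the binary perceptron. arXiv:2408.00796, 2024.
\bibitem{LWV} S. Lipshitz, R. Wannamaker and J. Vanderkooy. Quantization and dither: a theoretical survey. \emph{J. Audio Eng. Soc.} 40, 1992.
\bibitem{LSV} L. Lov\'asz, J. Spencer and K. Vesztergombi. Discrepancy of set-systems and matrices. \emph{European J. Combin.} 7, 1986.
\bibitem{LM} S. Lovett and R. Meka. Constructive discrepancy minimization by walking on the edges. \emph{SIAM J. Comput.} 44, 2015.
\bibitem{NS} S. Nakajima and N. Sun. Sharp threshold sequence and universality for Ising perceptron models. \emph{SODA}, 2023.
\bibitem{OAI} OpenAI. The free energy of the Ising random perceptron. Preprint, github.com/openai/math, 2026.
\bibitem{PX} W. Perkins and C. Xu. Frozen 1-RSB structure of the symmetric Ising perceptron. arXiv:2102.05163, 2021.
\bibitem{Shmalo} Y. Shmalo. The storage capacity of the Ising perceptron: verification of the outstanding numerical conditions. arXiv:2607.11010, 2026.
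\bibitem{Tal} M. Talagrand. Intersecting random half cubes. \emph{Random Structures Algorithms} 15, 1999.
\bibitem{Wendel} J. G. Wendel. A problem in geometric probability. \emph{Math. Scand.} 11, 1962.
\bibitem{Xu} C. Xu. Sharp threshold for the Ising perceptron model. arXiv:1905.05978, 2019.
\end{thebibliography}

\end{document}
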